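# A short proof of the classification of minimally unsatisfiable 2-CNFs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbasizanjani and Kullmann classified the minimally unsatisfiable 2-CNFs. They showed that for deficiency $k\ge2$ the implication digraph is a weak double cycle, and that the isomorphisms between such formulas are exactly the isomorphisms between their digraphs. We give a short self-contained proof that also covers deficiency one. The implication digraph has a cycle through a literal and its complement, and minimality forces the complementary segments of this cycle to lie opposite each other. The classification is read off from this normal form.

## 1. Known results and what is new

A *2-MU* is an unsatisfiable 2-CNF all of whose proper subsets are satisfiable. Its *deficiency* is the number of clauses minus the number of variables.

Kleine Büning and Zhao [8] determined the *nonsingular* 2-MUs, those in which every literal occurs at least twice. Another proof is in [2]. The 2-MUs with a unit clause were determined in [7]. The full classification is due to Abbasizanjani and Kullmann [1]. Theirs is the only proof we know, and the recent work [10] builds on it. It has three parts.

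1. For deficiency $k\ge2$, it reduces a formula to a nonsingular one, using the theory of singular Davis–Putnam reduction [11]. It then invokes the nonsingular classification and reverses the reductions.
2. For deficiency one, it starts from the characterisation in [5], derives three generation rules, and analyses five starting formulas.
3. It studies the small and big cycles of weak double cycles, to show that the digraph determines complementation.

**What is new** is a direct proof through one normal form for all deficiencies. Lemmas 1–3 below replace the first two parts, together with the theorems those parts import. There is no variable elimination and no induction on formulas, and the nonsingular classification becomes a corollary. The only earlier fact about satisfiability that we need is the criterion of Aspvall, Plass and Tarjan [3], whose proof we include. As by-products we obtain the leading constant in the count of isomorphism types, and a linear-time isomorphism test. In [1] quadratic time is proved and linear time is left to future work.

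The statement of Lemma 1 appears in [1, Theorem 9.16] as a *consequence* of the classification. We prove it directly and start from it. Exchanging a path for its contrapositive is a standard device; see [4, 12] for related path arguments. The idea in Section 5, that complementation is the half-turn of a polygon, comes from [1].

## 2. The theorem

A *clause* is a set of one or two literals with no complementary pair, and a *2-CNF* is a finite set of clauses. We thus set aside the trivial 2-MU consisting of the empty clause. An *isomorphism* $F\to F'$ is a bijection between the literals over their variables that commutes with complementation and maps $F$ onto $F'$.

The *implication digraph* $G(F)$ has these literals as vertices, and has an arc $u\to v$ exactly when $\{\bar u,v\}\in F$. The *contrapositive* of an arc $e=(u\to v)$ is $\bar e=(\bar v\to\bar u)$. The clause of $e$ gives rise to exactly the arcs $e$ and $\bar e$. If $e=\bar e$, that is, if $v=\bar u$, then $e$ is a *unit arc*.

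For a word or walk $W=w_1\cdots w_r$, put $\overline W=\bar w_r\cdots\bar w_1$. Paths and cycles are directed and repeat no vertex. A path may be a single vertex. The part of a path or cycle $P$ from $u$ to $v$ is $P[u,v]$. A walk *uses* the clauses of its arcs. A closed walk is *contradictory* if it contains a literal and its complement. The clauses used by such a walk are unsatisfiable.

**Definition.** For $k\ge1$, a *$k$-ring* is a cyclic word of literals
$$C=X_0A_0\,X_1A_1\cdots X_{2k-1}A_{2k-1}\qquad(\text{indices modulo }2k)$$
such that

- the words $X_i$, called *blocks*, are nonempty and satisfy $X_{i+k}=\overline{X_i}$, while the words $A_i$ may be empty;
- no variable occurs twice in $X_0\cdots X_{k-1}A_0\cdots A_{2k-1}$.

Its formula $F(C)$ consists of the clauses $\{\bar u,v\}$ such that $v$ directly follows $u$ in $C$. Its *shape* is the $2k$-gon with corner $i$ labelled $|X_i|$ and the side from $i$ to $i+1$ labelled $|A_i|$, taken up to rotation and reflection. Here $|\cdot|$ counts letters. For $k=1$ the shape amounts to $|X_0|$ and the unordered pair $|A_0|,|A_1|$.

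For instance, the running example of [1] is the formula of the 3-ring
$$(1)\,(4\;6\;2)\,(3)\,(\bar1)\,(\bar2\;\bar6\;\bar4)\,(\bar3)\;5,$$
where parentheses mark the blocks.

For $m\ge3$, take an undirected $m$-cycle and replace each edge by two opposite arcs. An *$m$-weak double cycle*, or *$m$-WDC* [13], is a digraph obtained from this one by repeatedly subdividing arcs and splitting vertices. Splitting replaces a vertex by an arc $u\to v$, where $u$ inherits the incoming arcs and $v$ the outgoing arcs.

An *anti-isomorphism* from $G$ to $G'$ is an isomorphism from $G$ to $G'$ with all arcs reversed. A *skew-symmetry* [6] is an anti-automorphism $\sigma$ with $\sigma^2=\mathrm{id}$ and no fixed vertex. It is *unit-free* if there is no arc $v\to\sigma(v)$.

**Theorem.**

**(a)** The 2-MUs are exactly the formulas of rings. The formula of a $k$-ring has deficiency $k$, and for $k\ge2$ its implication digraph is a $2k$-WDC.

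**(b)** For 2-MUs $F,F'$ of deficiency at least two, the isomorphisms $F\to F'$ are exactly the isomorphisms $G(F)\to G(F')$.

**(c)** For any two rings, the following are equivalent: they have the same shape; their formulas are isomorphic; their implication digraphs are isomorphic.

**(d)** Every WDC has at most one unit-free skew-symmetry.

Part (b) is the main theorem of [1], Theorem 9.10 there. Parts (a) and (c) list all isomorphism types without repetition. They include Theorem 9.6 of [1] and the deficiency-one classification. Part (d) is Theorem 9.9 of [1], and we do not need it for the other parts.

## 3. Every 2-MU is the formula of a ring

**Lemma 1.** If a 2-CNF $F$ is unsatisfiable, then $G(F)$ has a contradictory cycle.

*Proof.* First, there is a contradictory closed walk [3]. Suppose not. Give the strong components distinct numbers $\nu$ so that $\nu(u)\le\nu(v)$ for each arc $u\to v$. Then $\nu(x)\ne\nu(\bar x)$ for all $x$. Make $x$ true exactly when $\nu(x)>\nu(\bar x)$. A violated clause would give an arc $u\to v$ with $u$ true and $v$ false, and hence
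$$\nu(\bar u)<\nu(u)\le\nu(v)<\nu(\bar v)\le\nu(\bar u).$$
So no clause is violated, a contradiction.

Now take a shortest contradictory closed walk. It consists of a path $P$ from some $x$ to $\bar x$ and a path $Q$ from $\bar x$ to $x$. The path $\overline Q$ also runs from $\bar x$ to $x$. We claim that $PQ$ or $P\overline Q$ is a cycle.

Otherwise $P$ has inner vertices $y\in Q$ and $z\in\overline Q$. Exchanging the roles of $Q$ and $\overline Q$ if necessary, assume that $y$ comes no later than $z$ on $P$. Both $y$ and $\bar z$ lie on $Q$.

- If $\bar z$ comes no later than $y$ on $Q$, then the closed walk $P[y,\bar x]\,Q[\bar x,y]$ contains $z$ and $\bar z$.
- If $y$ precedes $\bar z$ on $Q$, then $z$ precedes $\bar y$ on $\overline Q$. So the closed walk $P[x,z]\,\overline Q[z,x]$ contains $y$ and $\bar y$.

In both cases we have found a shorter contradictory closed walk, a contradiction. ∎

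**Lemma 2.** If $F$ is a 2-MU and $C$ is a contradictory cycle of $G(F)$, then $C$ is a ring and $F=F(C)$.

*Proof.* By minimality, $C$ uses every clause of $F$. Let $H$ be the digraph $C\cap\overline C$ with its unit arcs deleted. Its vertices are the literals that occur on $C$ together with their complements. So $H$ is nonempty, and $\overline H=H$.

*The components of $H$ come in complementary pairs.* Suppose that $H$ contains a path $R$ from a literal to its complement. Then $R$ and $\overline R$ are paths in the cycle $C$ with the same start and the same end, so $R=\overline R$. The middle of $R$ is then a literal equal to its complement or a unit arc, and both are impossible. Hence there is no such path. In particular $H\ne C$, so the components of $H$ are subpaths of $C$, and no component $X$ equals $\overline X$. Call the components blocks. They form $k\ge1$ pairs $\{X,\overline X\}$.

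*Any two pairs alternate around $C$.* Otherwise we can name the four blocks so that their cyclic order is $X,Y,\overline Y,\overline X$. Let $x$ be the last vertex of $X$ and let $e$ be the arc of $C$ leaving $x$, so that $e\notin H$. For $y\in Y$, the path $C[y,x]$ has the form
$$y\rightsquigarrow\bar y\rightsquigarrow\bar x\rightsquigarrow x .$$
Its clauses are unsatisfiable: the first part forces $\bar y$, and the rest then forces both $\bar x$ and $x$. By minimality this path uses the clause of $e$. It does not contain $e$, so it contains $\bar e$, and $\bar e\ne e$. Thus $e\in H$, a contradiction.

It follows that exactly $k-1$ blocks lie between $X$ and $\overline X$ on either side. Numbering the blocks along $C$ therefore gives $X_{i+k}=\overline{X_i}$. Let $A_i$ be the word between $X_i$ and $X_{i+1}$. The letters of $C$ are distinct, and no letter of an $A_i$ has its complement on $C$. So $C$ is a $k$-ring. ∎

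## 4. The digraph of a ring

We first restate the definition of a WDC. An $m$-WDC is exactly a digraph consisting of

- $m$ disjoint paths $X_i$, $i\in\mathbb Z_m$, called *blocks*;
- for each $i$ and each $j=i\pm1$, a path called a *link* from the last vertex of $X_i$ to the first vertex of $X_j$, whose inner vertices lie on no block and no other link.

Indeed, the doubled $m$-cycle has this form. Each subdivision or splitting lengthens one block or link by one arc, and every block or link can be lengthened in this way.

**Lemma 3.** If $C$ is a $k$-ring, then $F(C)$ is a 2-MU of deficiency $k$. For $k\ge2$, its implication digraph is a $2k$-WDC with the same blocks as $C$.

*Proof.* The implication digraph is $G=C\cup\overline C$. The words $X_i$, $A_i$ and $\overline{A_i}$ partition its vertices. Let $L_i$ be the path from the last letter of $X_i$ through $A_i$ to the first letter of $X_{i+1}$. Then $\overline{L_i}$ runs from the last letter of $X_{i+k+1}$ through $\overline{A_i}$ to the first letter of $X_{i+k}$. The digraph $G$ is the union of the blocks and these links.

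For $k\ge2$ this is the description of a $2k$-WDC. For $k=1$, both $L_i$ and $\overline{L_i}$ run from $X_i$ to $X_{i+1}$, and they are the same unit arc if $A_i$ is empty.

*Deficiency.* The arcs of $X_0,\dots,X_{k-1}$ and $L_0,\dots,L_{2k-1}$ represent each pair $\{e,\bar e\}$, hence each clause, exactly once. If there are $n$ variables, the number of clauses is therefore
$$\sum_{i=0}^{k-1}(|X_i|-1)+\sum_{i=0}^{2k-1}(|A_i|+1)=n+k .$$

*Minimal unsatisfiability.* The cycle $C$ is contradictory, so $F(C)$ is unsatisfiable. By Lemma 1, applied to subsets of $F(C)$, it suffices to show that every contradictory cycle $D$ of $G$ uses all clauses. Any cycle alternates between whole blocks and whole links.

If $k=1$, then $D$ contains both blocks and one of $L_i,\overline{L_i}$ for each $i$. So it uses all clauses.

If $k\ge2$, then $D$ moves between neighbouring blocks and visits none twice. So it either visits just two blocks or goes once around all of them. In the first case $D=X_iA_iX_{i+1}\overline{A_{i+k}}$ for some $i$, which repeats no variable and is not contradictory. In the second case $D$ is $C$ or $\overline C$, and uses all clauses. ∎

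Lemmas 1–3 prove part (a).

## 5. Isomorphisms

**Lemma 4.** An isomorphism or anti-isomorphism between WDCs maps blocks onto blocks and links onto links. On the blocks it has the form $X_i\mapsto X'_{r+\varepsilon i}$, with $r$ and $\varepsilon=\pm1$ fixed. Two isomorphisms, or two anti-isomorphisms, that induce the same map of blocks are equal.

*Proof.* The first vertices of blocks are exactly the vertices of in-degree two. The last vertices of blocks are exactly those of out-degree two. So the blocks are the inclusion-minimal paths from a vertex of in-degree two to a vertex of out-degree two.

This description is preserved by isomorphisms and by reversing all arcs. Hence blocks go to blocks, and therefore links go to links. Neighbouring blocks go to neighbouring blocks, which gives the stated form.

A link is determined by the ordered pair of blocks that it joins. So the map of blocks determines the image of every block and every link. Each of these paths is mapped onto its image in order, or in reverse order for an anti-isomorphism. This determines the map on all vertices. ∎

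**Proof of (b).** An isomorphism of formulas is clearly an isomorphism of their digraphs. Conversely, write $F$ and $F'$ as formulas of rings, and let $f:G(F)\to G(F')$ be an isomorphism. By Lemmas 3 and 4, the rings have the same number $2k$ of blocks, and $f(X_i)=X'_{r+\varepsilon i}$.

The anti-isomorphisms $x\mapsto f(\bar x)$ and $x\mapsto\overline{f(x)}$ send $X_i$ to $X'_{r+\varepsilon i+\varepsilon k}$ and $X'_{r+\varepsilon i+k}$ respectively. These blocks coincide, because $k\equiv-k\pmod{2k}$. By Lemma 4, $f(\bar x)=\overline{f(x)}$ for all $x$. Since $\{\bar u,v\}$ is a clause exactly when $u\to v$ is an arc, $f$ maps $F$ onto $F'$. ∎

**Proof of (c).** Let $C$ be a $k$-ring and $C'$ a $k'$-ring. Shifting the indices of $C$ rotates its polygon, and replacing $C$ by $\overline C$ reflects it. Neither operation changes $F(C)$. So if the shapes agree, we may assume that $|X_i|=|X_i'|$ and $|A_i|=|A'_i|$ for all $i$. Matching the two words letter by letter then gives an isomorphism of the formulas. Isomorphic formulas have isomorphic digraphs.

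Finally, suppose the digraphs are isomorphic. The number of vertices of out-degree two is $2k$ if $k\ge2$, and at most two if $k=1$. Hence $k=k'$.

If $k\ge2$, then by Lemma 4 an isomorphism maps $C$ onto $C'$ or $\overline{C'}$, and blocks onto blocks. So the shapes agree.

If $k=1$, the vertices of out-degree two are the last letters of those $X_i$ for which $A_i$ is nonempty. From such a vertex, the directed distance to the nearest other vertex of in-degree two is $|A_i|+1$. So the digraph determines the unordered pair $|A_0|,|A_1|$. It also determines $|X_0|$, since it has $2(|X_0|+|A_0|+|A_1|)$ vertices. ∎

**Proof of (d).** Let $\sigma$ be a unit-free skew-symmetry of an $m$-WDC. It maps no path onto itself, because the middle of that path would be a fixed vertex or an arc $v\to\sigma(v)$. So it fixes no block. Nor does it swap two neighbouring blocks, since it would then map each link between them onto itself.

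A reflection $i\mapsto r-i$ fixes $j$ if $r=2j$, and swaps $j$ and $j+1$ if $r=2j+1$. Thus $\sigma$ acts on the blocks as a rotation of order two, which must be $i\mapsto i+m/2$. By Lemma 4 this determines $\sigma$. ∎

This completes the proof of the theorem.

## 6. Consequences

**Deficiency one.** The isomorphism types correspond to the triples $(x,a,b)=(|X_0|,|A_0|,|A_1|)$ with $x\ge1$ and $0\le a\le b$. The four families of [1] are:

- I: $a=b=0$;
- II: $a=0<b$;
- III: $a>0$ and $x=1$;
- IV: $a>0$ and $x>1$.

The number of types with $n=x+a+b\ge1$ variables is
$$\sum_{s=0}^{n-1}\bigl(\lfloor s/2\rfloor+1\bigr)=\lfloor(n+1)^2/4\rfloor .$$

**Automorphisms.** For deficiency $k\ge2$, Lemma 4 shows that the automorphism group acts faithfully on the $2k$-gon of blocks. So it is a subgroup of the dihedral group of order $4k$.

**Bracelets and the nonsingular case.** Let $k\ge2$. A variable occurs in four clauses if it forms a block by itself, in three if it is at an end of a longer block, and in two otherwise. Eliminating a variable of the last kind by resolution deletes its letters from the ring.

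Eliminating all such variables leaves a ring with every $A_i$ empty and every $|X_i|\in\{1,2\}$. Since $|X_{i+k}|=|X_i|$, the shapes of these rings are the binary bracelets of length $k$, that is, binary words up to rotation and reversal.

The formula is nonsingular exactly when the ring is $v_1\cdots v_k\,\bar v_1\cdots\bar v_k$. It is then $v_1\leftrightarrow\cdots\leftrightarrow v_k\leftrightarrow\bar v_1$. The formula of a 1-ring is never nonsingular, since it has a variable occurring only twice: one in $A_0A_1$, or any variable if that word is empty. This recovers the theorem of [8].

**Counting.** The labellings of a fixed $2k$-gon that give $n$ variables are the solutions of
$$\sum_{i=0}^{k-1}|X_i|+\sum_{i=0}^{2k-1}|A_i|=n,\qquad |X_i|\ge1,\quad |A_i|\ge0 .$$
There are $\binom{n+2k-1}{3k-1}$ of them, and each shape accounts for at most $4k$. So for fixed $k$ there are $\Theta(n^{3k-1})$ isomorphism types, as shown in [1].

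For $k\ge2$, every nontrivial symmetry of the polygon moves a side. A labelling fixed by it has equal labels on two prescribed sides, which leaves $O(n^{3k-2})$ labellings. The number of types is therefore
$$\frac{n^{3k-1}}{4k\,(3k-1)!}+O(n^{3k-2}).$$

**Isomorphism in linear time.** The degree descriptions in Lemma 4 and in the proof of (c) let us read the shape of a 2-MU from its digraph in linear time. Write each shape as a sequence of $4k$ labels, marking corners and sides differently. Two shapes with the same $k$ agree exactly when the first sequence, or its reversal, occurs in the second sequence written twice. Whether one word occurs in another can be decided in linear time [9]. So isomorphism of 2-MUs is decidable in linear time, in the usual random-access model.
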